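\documentclass[reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof. }}

\begin{document}
\title{The Ramsey number of even wheels - kernels in monochromatic neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The wheel $W_m$ is obtained by joining a new vertex to all vertices of a cycle
of length $m$. The Ramsey number of the even wheel $W_{2n}$ was known to lie
between $5n-O(1)$ and $8n+O(1)$. We determine its asymptotic value:
$$R(W_{2n})=(5+o(1))n.$$
This also gives the asymptotic Ramsey number of the kipas, the join of a vertex
and a path. The proof applies a Berge-type formula in every monochromatic
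neighborhood and compares the resulting barriers by the kernel method of
Gy\'arf\'as, S\'ark\"ozy and Selkow.
\end{abstract}

\section{Introduction}

The Ramsey number $R(G)$ is the least $N$ for which every red-blue coloring of
the edges of $K_N$ contains a monochromatic copy of $G$. It has long been known
for matchings, paths and cycles. Joining one new vertex to these graphs gives
the fans, the kipases and the wheels, and the problem becomes much harder: the
matching, path or cycle must now be found inside a neighborhood of its own
color.

Our main result (Theorem \ref{main}) is that
$$R(W_{2n})=(5+o(1))n,$$
where $W_{2n}$ is the wheel with a rim of length $2n$. The lower bound was
known, and our contribution is the upper bound.

\subsection{Wheels and kipases}

Mao, Wang, Magnant and Schiermeyer \cite{MWMS} proved that
$4n+1\le R(W_{2n})\le 12n-2$. The problem was taken up again in \cite{DW2},
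\cite{ZC} and \cite{LKM}. As far as we know, the best estimates so far were
those of DeBiasio and Wimbish.

\begin{theorem}(\cite{DW2})
$5n-O(1)\le R(W_{2n})\le 8n+O(1)$.
\end{theorem}

Let $\widehat K_m$ denote the kipas on $m$ vertices. Zhang and Chen obtained
bounds with the same relative gap.

\begin{theorem}\label{kip}(\cite{ZC})
${5m\over 2}-O(1)\le R(\widehat K_m)\le 4m+O(1)$.
\end{theorem}

\subsection{Fans}

The fan $F_n$ consists of $n$ triangles with one common vertex, so it is a
spanning subgraph of $W_{2n}$. After work of Chen, Yu and Zhao \cite{CYZ} and of
Dvo\v r\'ak and Metrebian \cite{DM}, DeBiasio and Wimbish \cite{DW1} showed that
$(3+\sqrt3)n-8<R(F_n)\le(5+o(1))n$. Very recently their lower bound was shown
to be asymptotically sharp \cite{FAN}.

These results rest on the structure of a neighborhood with no large matching. A
neighborhood with no long cycle has less structure. It may be disconnected, and
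then it can have almost $4n$ vertices and a perfect matching.

\subsection{Connected matchings and kernels}

Following \L uczak \cite{LU}, we replace cycles by connected matchings. To
handle the matchings we use an idea of Gy\'arf\'as, S\'ark\"ozy and Selkow
\cite{GSS}, who studied matchings that miss a color. They apply the Berge
formula to several graphs defined by the same coloring. The small components
left by a barrier form a {\em kernel}. Since the edges between components have a
known color, the kernel of one graph is forced into the barrier of the next.
This gives a recursion for the barriers, and finally more disjoint kernels than
the vertex set can hold.

Here the graphs are the monochromatic neighborhoods. The inclusion of kernels in
barriers appears in Lemma \ref{dich}, the recursion in Lemma \ref{cross}, and
the count of disjoint kernels in Claim \ref{count}. In that count the kernels
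are selected by covering a clique greedily, a device of \cite{CYZ} and
\cite{DM}.

\section{From wheels to matchings - what is left of a neighborhood?}

\begin{theorem}\label{main}
For every $\gamma>0$ and all sufficiently large $n$,
$$5n-1\le R(W_{2n})\le (5+\gamma)n.$$
\end{theorem}

Since $\widehat K_m\subseteq W_{2n}$ when $2n\ge m-1$, Theorems \ref{kip} and
\ref{main} give the following.

\begin{corollary}
$R(\widehat K_m)=({5\over 2}+o(1))m$.
\end{corollary}

We derive Theorem \ref{main} from a statement without error terms. In a {\em
looped coloring} of a finite set $V$, every edge of the complete graph on $V$ is
red or blue, and every vertex has a red or a blue loop. The color of a vertex is
the color of its loop. From now on the word {\em edge} includes loops whenever
they are present. For a color $c$, let $N_c(v)$ be the set of vertices joined to
$v$ in color $c$. Thus $v\in N_c(v)$ if $v$ has color $c$. The {\em components}
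of $N_c(v)$ are the vertex sets of the components of the graph of color $c$
induced on it.

Let $\nu$ be a positive integer. A looped coloring is {\em $\nu$-bounded} if,
for all $v$ and $c$, every component of $N_c(v)$ has a partition $K\cup Y\cup X$
such that
\begin{equation}\label{part}
\mbox{no edge of color $c$ joins $K$ to $K\cup Y$,}\qquad 2\,\#X+\#Y\le 2\nu .
\end{equation}
Here $\#A$ is the number of elements of $A$. We call $K$ the {\em kernel} and
$X$ the {\em barrier}.

\begin{theorem}\label{loop}
There is no $\nu$-bounded looped coloring on $5\nu+1$ vertices.
\end{theorem}

In Section \ref{reduce} we deduce Theorem \ref{main} from Theorem \ref{loop},
which is proved in Sections \ref{kernels} and \ref{proof}. The deduction uses
the Regularity Lemma, and it leaves the following question open.

\begin{problem}
Is it true that $R(W_{2n})=5n+O(1)$?
\end{problem}

\section{Reduction to looped colorings}\label{reduce}

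For completeness we first give a coloring for the lower bound (see \cite{DW2},
\cite{ZC} for such constructions). Take three red cliques of sizes $n,n-1,n-1$,
with blue edges between them. Add a blue clique $A$ of size $2n$, joined in red
to everything else. A vertex of $A$ has only $2n-1$ blue neighbors, and the red
components of its red neighborhood have at most $n$ vertices. For a vertex
outside $A$, the edges of color $c$ in its neighborhood of color $c$ can be
covered by $n-1$ vertices. So this coloring of $K_{5n-2}$ has no monochromatic
$W_{2n}$.

For the upper bound we need Tutte's fractional version of the Berge formula (see
\cite[Chapter 6]{LP}) and the connected matching lemma (see \cite{LU},
\cite{FL}). A {\em $2$-matching} gives weights $0,1,2$ to the edges of a graph
so that the sum at each vertex is at most $2$.

\begin{theorem}\label{tutte}
The maximum total weight of a $2$-matching of a graph equals the minimum of
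$2\,\#X+\#Y$ over the vertex partitions $K\cup Y\cup X$ in which no edge joins
$K$ to $K\cup Y$.
\end{theorem}

\begin{lemma}\label{conn}
Let $\rho>0$, let $\delta'>0$ be sufficiently small in terms of $\rho$, and let
$L$ be sufficiently large in terms of $\rho,\delta'$ and $T$. Given at most $T$
disjoint clusters of size $L$ in a graph $H$, join two clusters if they form a
$\delta'$-regular pair of density at least $\rho$. If a component of this
reduced graph has a matching of $\mu$ edges, then $H$ has cycles of all even
lengths from $4$ to $2(1-\rho)\mu L$.
\end{lemma}

\begin{lemma}\label{blocks}
Let $\delta>0$ and let $n$ be large. Suppose that $H$ has at most $6n$ vertices
and no cycle of length $2n$. After deleting at most $\delta n^2$ edges, $V(H)$
has a partition into blocks and a partition $K\cup Y\cup X$ such that every edge
is inside a block, no edge joins $K$ to $K\cup Y$, and every block $B$ satisfies
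$$2\,\#(X\cap B)+\#(Y\cap B)\le(2+\delta)n.$$
\end{lemma}

\pf If $H$ has at most $2n$ vertices, take one block and $Y=V(H)$. Otherwise
choose $\delta'\ll\rho\ll\delta$ and apply the Regularity Lemma \cite{SZ} with
parameter $\delta'$, obtaining at least $1/\delta'$ clusters of even size $2L$.
Delete all edges that are not in a regular pair of density at least $2\rho$. The
exceptional set is one block and is placed in $K$. The other blocks correspond
to the components of the reduced graph.

Suppose that a component has a $2$-matching of weight $\mu$. Halving all
clusters turns it into a connected matching of $\mu$ pairs that are
$2\delta'$-regular and have density at least $\rho$. Lemma \ref{conn} gives
$2\mu L\le(2+\delta)n$. Now apply Theorem \ref{tutte} to each component. \qed

\medskip
\noindent{\bf Proof of the upper bound in Theorem \ref{main}.}
Suppose that $0<\gamma<1$, $(5+\gamma)n\le N\le 6n$, and $K_N$ is colored with
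no monochromatic $W_{2n}$. It is enough to reach a contradiction for large $n$.
Let $m=5\nu+1$, where $1/n\ll\delta\ll1/m\ll\gamma$.

For each vertex $v$, apply Lemma \ref{blocks} to the red graph on its red
neighborhood and to the blue graph on its blue neighborhood. The {\em position}
of a vertex $a\ne v$ relative to $v$ consists of the color of $va$ and the
letter $K$, $Y$ or $X$ that $a$ receives. The vertex $v$ itself has a seventh
position. An ordered triple $(v,a,b)$ is {\em bad} if two entries coincide or if
$ab$ was deleted in a neighborhood of $v$. There are at most $\delta N^3$ bad
triples.

Choose $v_1,\dots,v_m$ independently and uniformly at random. Let $Q_j$ be the
set of vertices that have the same position as $v_j$ relative to every $v_i$
with $i\ne j$. Choose $v_j'\in Q_j$ uniformly. Put $\lambda=1/(10m7^m)$ and
condition on the $v_i$ with $i\ne j$. The probability that $\#Q_j<\lambda N$ is
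at most $1/(10m)$. For any $a,b$, the probability that $v_j=a$, $v_j'=b$ and
$\#Q_j\ge\lambda N$ is at most $1/(\lambda N^2)$. Hence the probability that one
of the triples
$$(v_i,v_j,v_l),\qquad (v_i,v_j,v_j'),\qquad (v_j,v_j',v_i)
\qquad(i,j,l\mbox{ distinct})$$
is bad is at most $1/10+3m^3\delta/\lambda<1/2$.

For $i\ne j$, consider the block containing $v_j$ in a neighborhood of $v_i$.
Give weight $2$ to its vertices in $X$, weight $1$ to its vertices in $Y$, and
weight $0$ to all other vertices of $K_N$. Given $v_i$ and $v_j$, each other
$v_l$ has expected weight at most $(2+\delta)/(5+\gamma)<2/5-\gamma/20$. By
Hoeffding's inequality, with probability more than $1/2$ these $m-2$ vertices
have total weight at most $2\nu-4$ for every choice of $i,j$. Fix an outcome in
which this holds and none of the displayed triples is bad.

Give $v_j$ a loop in the color of $v_jv_j'$. We check that the looped coloring
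of $\{v_1,\dots,v_m\}$ is $\nu$-bounded. Let $C$ be a component of $N_c(v_i)$ in
it. If $v_i\notin C$, then $C$ lies in one block, because none of its edges was
deleted. If $v_i\in C$, then $v_i'$ is joined in color $c$ to $v_i$, and by
undeleted edges of color $c$ to the rest of $C$. So $C\setminus\{v_i\}$ again
lies in one block. Restrict the partition of this block to $C$, placing $v_i$ in
$X$ if $v_i\in C$. Then $2\,\#X+\#Y\le2\nu$, and no edge of color $c$ with
distinct ends joins $K$ to $K\cup Y$. A loop of color $c$ at $v_j\in K$ would
make $(v_i,v_j,v_j')$ bad. Thus (\ref{part}) holds, contradicting Theorem
\ref{loop}. \qed

\section{Kernels and barriers}\label{kernels}

The proof of Theorem \ref{loop} is indirect. In this section and the next, fix a
$\nu$-bounded looped coloring of a set $V$ with $5\nu+1$ vertices. {\em All
sizes and numbers of neighbors are now measured in units of $\nu$}: we write
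$|A|=\#A/\nu$. Thus $5<|V|\le 6$. Every statement below also holds with the
colors exchanged.

A component is {\em large} if its size exceeds $2$. For each large component $C$
fix a partition as in (\ref{part}). By moving vertices from $K$ to $Y$ we may
assume that
$$2|X|+|Y|=2,\qquad\mbox{so that}\qquad |K|=|X|+|C|-2,\quad
|C\setminus K|=2-|X|.$$

Let $N(v)$ be the neighborhood of $v$ in its own color, and let
$F(v)=V\setminus N(v)$ be its neighborhood in the other color. Put
$e(v)=|N(v)|-2$ and $f(v)=|F(v)|-2$. Then
\begin{equation}\label{sum}
e(v)+f(v)>1.
\end{equation}
Since $v\in N(v)$, the set $N(v)$ is a single component. If it is large, we call
$v$ {\em heavy} and denote its partition by $K(v),Y(v),X(v)$. Otherwise we set
$K(v)=X(v)=\emptyset$ and $Y(v)=N(v)$. Write $k(v)=|K(v)|$ and $x(v)=|X(v)|$.
The vertices of $K(v)$ have the color opposite to that of $v$. We call $v$ {\em
double} if $F(v)$ has a large component.

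A {\em blue pair} $(I,P)$ consists of sets $\emptyset\ne I\subseteq P$ such that
all edges from $I$ to $P$ are blue. In particular, the vertices of $I$ are blue.
We call $I$ its kernel and write $i=|I|$, $p=|P|$. Its {\em slack} is $s=2-p$
and its {\em excess} is $\eps=(i+p)/2-1$, so
$$i=s+2\eps,\qquad s\le1-\eps,\qquad i\le 1+\eps\le p.$$
The pair is {\em big} if $i>1$. For a pair $(I',P')$ we use $i',p',s',\eps'$.
Two pairs are {\em disjoint} if $P\cap P'=\emptyset$.

If $u\in I$ then $P\subseteq N(u)$. Call $u$ {\em open} (in this pair) if
$K(u)\cap P=\emptyset$, and {\em closed} otherwise. Define its {\em load} by
$$\ell(u)=\begin{cases}
|N(u)\setminus(P\cup K(u))| & \mbox{if $u$ is open,}\\
|X(u)\setminus P|+{1\over2}|Y(u)\setminus P| & \mbox{if $u$ is closed.}
\end{cases}$$

\begin{lemma}\label{dich}
Let $(I,P)$ be a blue pair and let $u\in I$.

(a) If $u$ is open then $x(u)+\ell(u)\le s$.

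(b) If $u$ is closed then $I\subseteq X(u)$ and $|X(u)\cap P|+\ell(u)\le1$.
Moreover,
$$(M,M')=(K(u)\cap P,\ P\setminus X(u))$$
is a red pair, called the {\em derived pair} of $u$. Its excess is
$\ell(u)-s$, which is at most $e(u)$, and
$$|M|=|X(u)\cap P|-s+2\ell(u)\ge2\eps+2\ell(u).$$

(c) If the pair is big, then all vertices of $I$ are open and $2\eps\le i\le2$.
\end{lemma}

\pf For open $u$ we have $p+\ell(u)=|N(u)\setminus K(u)|\le2-x(u)$, proving (a).
If $u$ is closed, some vertex of $K(u)$ is joined in blue to all of $I$, and
this forces $I\subseteq X(u)$. The rest of (b) follows from
$$2|X(u)\cap P|+|Y(u)\cap P|=2-2\ell(u)$$
and $|N(u)|\ge p+\ell(u)$. In a big pair $I\subseteq X(u)$ is impossible. So
(a) applies and $s\ge0$, which gives (c). \qed

\medskip
We say that a pair has {\em strength} $\varphi>0$ if $\varphi\le i-s$,
$s\le1-\varphi$, and $|M|\ge2\varphi+2\ell(u)$ for every closed $u\in I$. Any
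$\varphi$ with $0<\varphi\le\eps$ is a strength. Since $|M|\le 2$ by (c), {\em
all loads in a pair of strength $\varphi$ are at most $1-\varphi$}.

Let $C=K\cup Y\cup X$ be a large component of $N_c(v)$. Then
$(K,N_c(v)\setminus X)$ is a pair of the color opposite to $c$. We call it a
{\em Berge pair}. It is the {\em own pair} of $v$ if $N_c(v)=N(v)$, and the {\em
foreign pair} of $v$ otherwise.

\begin{lemma}\label{berge}
Put $|N_c(v)|=2+d$, $|C|=2+d_0$ and $|X|=x$. The Berge pair has
$$s=x-d,\qquad i=x+d_0,\qquad \eps=(d+d_0)/2,$$
and it has strength $d$. If $u\in K$ is closed, its derived pair lies in
$C\setminus K$, and $x+d+\ell(u)\le1$. In all cases $d\le1$.
\end{lemma}

\pf The formulas are immediate, and they give $d\le i-s$ and $s\le1-d$. Let $u$
be closed. The set $M'$ is connected in color $c$, so it lies in one component
of $N_c(v)$. This component is $C$, since otherwise $X(u)$ would contain
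$C\setminus X$, which has size more than $1$. Hence $X(u)$ contains
$K\cup(N_c(v)\setminus C)$, a set of size $x+d$. Lemma \ref{dich}(b) gives
$x+d+\ell(u)\le1$ and $|M|\ge2d+2\ell(u)$. Finally, $d\le1$ because loads are
nonnegative. \qed

\medskip
In particular, a neighborhood has at most one large component. By (\ref{sum}), a
double vertex is heavy, and its two Berge pairs are disjoint pairs of opposite
colors whose strengths add up to more than $1$.

\begin{lemma}\label{cross}
Let $(I,P)$ be a blue pair and let $(I',P')$ be a disjoint red pair of strength
$\varphi'$. Assume one of the following.

(i) $(I,P)$ has a strength $\varphi$ with $\varphi+\varphi'>1$.

(ii) $(I,P)$ is big, $\eps>1/2$, and all its loads are less than $\varphi'$.

\noindent Then each $u\in I$ has at most $\ell(u)$ blue neighbors in $I'$, and
each $z\in I'$ has at most $\ell(z)$ red neighbors in $I$.
\end{lemma}

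\pf In both cases, all $u\in I$ and $z\in I'$ satisfy
\begin{equation}\label{loads}
\ell(u)<\varphi'\le i'-s',\qquad \ell(z)\le 1-\varphi'<i-s .
\end{equation}
First let $z\in I'$ be closed. A red neighbor $u\in I\setminus X(z)$ of $z$
would be joined in blue to the kernel of the derived pair of $z$. That kernel
has size at least $2\varphi'$. It avoids $P$, and it avoids $K(u)$ because its
vertices are blue. This would give $\ell(u)\ge\varphi'$. So all red neighbors of
$z$ in $I$ lie in $X(z)\setminus P'$, and the conclusion holds for $z$. A closed
$u\in I$ can occur only in case (i), where the symmetric argument applies.

Call $I$ and $I'$ the two sides. If the lemma fails, there is an open vertex
$v_0$ on one side and a vertex $v_1\in K(v_0)$ on the other. For a vertex $v_j$,
let $I_j$ be its side, let $i_j,s_j$ be the parameters of that pair, and put
$x_j=x(v_j)$.

Suppose that $v_{j-1}$ is open and $v_j\in K(v_{j-1})$ is on the other side.
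Then $N(v_j)$ contains $I_{j-1}\setminus X(v_{j-1})$, which has size at least
$i_{j-1}-s_{j-1}>\ell(v_j)$ by (\ref{loads}). Hence $v_j$ is open, and we can
choose
$$v_{j+1}\in K(v_j)\cap(I_{j-1}\setminus X(v_{j-1})).$$
This defines an infinite sequence. The sets $A_j=K(v_j)\cap I_{j-1}$ satisfy
$$|A_j|\ge i_{j-1}-x_{j-1}-(s_j-x_j).$$

We claim that $A_j\subseteq X(v_{j+1})$. Say $v_j$ is red and $v_{j+1}$ is blue.
As $v_{j+2}\in N(v_j)\setminus X(v_j)$, the vertex $v_{j+2}$ is joined in blue to
all of $A_j$. Since $v_{j+2}\in K(v_{j+1})$ and $A_j\subseteq N(v_{j+1})$, the
claim follows. We obtain the recursion
\begin{equation}\label{rec}
x_{j-1}-x_j+x_{j+1}\ge i_{j-1}-s_j\qquad(j\ge1).
\end{equation}

Add two consecutive inequalities and use $x_j\le s_j$. This gives
$(i-s)+(i'-s')\le s+s'$. In case (i) the left side exceeds $1$ and the right side
is less than $1$. In case (ii) add three consecutive inequalities, starting with
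$v_{j-1}\in I$. This gives $3s\ge2(i-s')+(i'-s)$, that is,
$2s+s'\ge4\eps+2\eps'>2$. But $s<1/2$ and $s'<1$, a contradiction. \qed

\begin{corollary}\label{cor}
In the setting of Lemma \ref{cross}, let $\alpha$ and $\beta$ be the maximum
loads in $I$ and $I'$.

(a) We have $\alpha/i'+\beta/i\ge1$, and hence $\alpha+\beta\ge\min(i,i')$.

(b) The two maxima cannot both be attained at open vertices.

\noindent Furthermore, the following holds for any $\varphi,\varphi'$ with
$\varphi+\varphi'>1$.

(c) There are no disjoint pairs of opposite colors with $\eps\ge\varphi$,
$i\ge2\varphi$ and $\eps'\ge\varphi'$, $i'\ge2\varphi'$.
\end{corollary}

\pf Counting the edges between $I$ and $I'$ gives $ii'\le\alpha i+\beta i'$,
proving (a). If (b) fails then $\alpha\le s$ and $\beta\le s'$, so (\ref{loads})
gives $\alpha+\beta<\min(i,i')$. In (c), $i,i'\le2$ shows that $\varphi$ and
$\varphi'$ are at most $1$. Hence both are positive, and they are strengths. Then
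$\alpha<\varphi'\le i'/2$ and $\beta<\varphi\le i/2$, contradicting (a). \qed

\begin{lemma}\label{heavy}
If a Berge pair $(I,P)$ is big or is an own pair, then every vertex of $I$ is
heavy.
\end{lemma}

\pf Say the pair is blue and comes from the red neighborhood of $y$. Let this
neighborhood have size $2+d$, and let the barrier $X$ have size $x$. The blue
neighborhood $B$ of $y$ has size $2+d'$, where $d'>1-d\ge s$.

Suppose that $u\in I$ is not heavy. Then $0\le|N(u)\setminus P|\le s=x-d$ and
$|F(u)|>3$. Also, $F(u)$ has no large component. As $F(u)\subseteq X\cup B$, the
set $G=F(u)\cap B$ has size more than $3-x\ge2$. So $G$ is not connected in red,
and therefore it lies in a single component $C'$ of $B$. This component is
large. Let $(I',P')$ be its red Berge pair, let $x'$ be the size of its barrier,
and put $S=B\setminus C'$.

We claim that there is a closed $z\in I'$ with
\begin{equation}\label{need}
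d'-x'+\ell(z)+|S|-s>0.
\end{equation}
Apply Corollary \ref{cor} to the two Berge pairs of $y$. Suppose first that
$i>1$. Then $\alpha\le s$, and $\beta$ is attained at a closed vertex $z$. Thus
$i'\le1<i$ and
$$\ell(z)\ge i'-s=x'+d'-|S|-s.$$
The left side of (\ref{need}) is at least $2(d'-s)>0$.

Now suppose that $(I,P)$ is an own pair with $i=x+d\le1$. Then
$i\ge2d>2\beta$, so $\alpha>i'/2$. If all of $I'$ were open, $\alpha$ would be
attained at a closed vertex and we would have $x'\ge d'$. This would give
$$i'=x'+|C'|-2>d'+1-x>2(1-x-d)\ge2\alpha,$$
a contradiction. So some $z\in I'$ is closed. By Lemma \ref{berge},
$x'\le1-d'<d\le1-x<d'-s$, and (\ref{need}) follows.

Let $(M,M')$ be the derived pair of $z$. It is blue and lies in $C'$. The set
$P'\setminus G$ contains $S$ and has size at most $s$. As $|M|\ge2d'>s$, there
is a vertex $w\in M\cap G$. By Lemma \ref{dich}(b) and (\ref{need}),
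$$|M'\cap G|\ge 1+d'-x'+\ell(z)-(s-|S|)>1.$$
Since $|C'\setminus I'|\le2$, the set $G$ meets $I'$. Hence $G\cap P'$ lies in
one component of $F(u)$. The rest $H$ of $F(u)$ has size more than $1$ and is
joined in blue to $G\cap P'$. Thus $N(w)$ contains a blue complete bipartite
graph with classes $H$ and $M'\cap G$, both of size more than $1$. If $K(w)$
meets one class, then $X(w)$ contains the other. If it meets neither, then
$|X(w)\cup Y(w)|>2$. Both are impossible. \qed

\subsection*{A vertex and its kernel}

The following notation will be used for two different choices of $v$. Let $v$ be
a heavy blue vertex, and write $x,e,f$ and $k=x+e$ for $x(v),e(v),f(v)$ and
$k(v)$.

If $v$ is not double, let $z$ be any vertex of $K(v)$. If $v$ is double, let $D$
be the large component of $F(v)$, with $|D|=2+f_0$. Let $(K^*,P^*)$ be its blue
Berge pair and $x^*$ the size of its barrier, so that $k^*=|K^*|=x^*+f_0$. Choose
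$z\in K(v)$ with the largest number $b$ of red neighbors in $K^*$, and $u\in K^*$
with the largest number $a$ of blue neighbors in $K(v)$. Lemma \ref{cross} and
an edge count give
\begin{equation}\label{ab}
a\le\ell(u)<e,\qquad b\le\ell(z),\qquad a+b\ge\min(k,k^*).
\end{equation}
Since $z$ is joined in red to all of $N(v)\setminus X(v)$, we also have
\begin{equation}\label{ez}
e(z)\ge e-x+b.
\end{equation}

In both cases put $G=F(z)\cap F(v)$ and $g=|G|-2$. Let $h\ge0$ be the least
number such that $G$ meets every component of $F(v)$ in a set of size at most
$2+h$.

\begin{lemma}\label{step}
(a) $e(z)>1-x-g$.

(b) If $g>h$, then $z$ is double and $G$ lies in the large component of $F(z)$.
Intersecting the foreign pair of $z$ with $G$ gives a red pair with excess at
least $g$ and with kernel of size at least $2g-h$.

(c) If $h>0$, then $v$ is double, $h\le g\le f-b$ and $h\le f_0-b$. If moreover
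$u$ is open, then $b>x$ and $k^*>1+x+h$.
\end{lemma}

\pf We have $F(z)\cap N(v)\subseteq X(v)$, so $f(z)\le x+g$. This proves (a).

If $g>h$, then $G$ meets two components of $F(v)$. Hence it is connected in
blue, and it lies in a large component $K\cup Y\cup X$ of $F(z)$. Since
$2|X|+|Y|=2$, the sets $K\cap G$ and $G\setminus X$ form a red pair, and their
sizes add up to at least $2+2g$. The set $G\setminus X$ is connected in red, so
its size is at most $2+h$. This proves (b).

The first assertion of (c) holds because $G$ misses the red neighbors of $z$ in
$K^*$. If $u$ is open then $a\le x^*-f$, so $k^*\ge f+f_0+a>a+b$. Now (\ref{ab})
gives $a+b\ge k$. Thus $b>k-e=x$ and $k^*\ge f+k+f_0-b>1+x+h$. \qed

\section{Bounded colorings have at most $5\nu$ vertices}\label{proof}

We now complete the proof of Theorem \ref{loop}.

\begin{claim}
There is a heavy vertex.
\end{claim}

\pf Otherwise there is no double vertex either, so no component is large, and
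$|F(v)|>3$ for all $v$. If $F(v)$ had three or more components, a vertex of the
smallest one would have a large component containing all the others. So $F(v)$
has exactly two components $D_1,D_2$, each of size more than $1$.

Let $v$ be blue. We show that the red vertices of $D_1$ form a set of size more
than $1$. This is clear unless $D_1$ has a blue vertex $w$. In that case
$T=F(w)\cap F(v)$ is a subset of $D_1$ of size more than $1$, and $T\cup\{v\}$
lies in one component of $F(w)$. The other component $D'$ of $F(w)$ lies in
$N(v)$. Every vertex of $T$ is joined in blue to $D'\cup D_2$, a set of size
more than $2$. As no vertex is heavy, all vertices of $T$ are red.

The same holds for $D_2$, and with the colors exchanged. So the sets $V_r,V_b$
of red and blue vertices are nonempty, every blue vertex has more than $2$ red
neighbors in $V_r$, and every red vertex has more than $2$ blue neighbors in
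$V_b$. Therefore $|V|^2/4\ge|V_r||V_b|>2|V|$, contradicting $|V|\le6$. \qed

\begin{claim}\label{strong}
There is a big Berge pair with excess more than $1/2$.
\end{claim}

\pf Suppose not. By Lemma \ref{dich}(b), every big derived pair also has excess
at most $1/2$. Choose a heavy vertex $v$ with $x(v)$ minimum. We may assume that
it is blue, and we use the notation of Lemma \ref{step}.

The vertex $z$ is heavy by Lemma \ref{heavy}. If it were open in the own pair of
$v$, we would have $x(z)\le x-e<x$. So it is closed. Hence $k\le x(z)\le1$, which
gives $f>x$ and
\begin{equation}\label{kz}
k(z)\ge k+e(z)>1+e-g.
\end{equation}
The own pair of $z$ has slack at most $1-e(z)<x+g$, and all vertices of its
kernel are heavy. By the choice of $v$ and Lemma \ref{dich},
\begin{equation}\label{small}
\mbox{its open vertices have load less than $g$, and its closed ones less than
$g-e$.}
\end{equation}
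In particular, $g>0$.

\medskip
\noindent{\em Step 1: $h<e$ and $h<g$.} We may assume that $h>0$.

Suppose that $u$ is open. By Lemma \ref{step}(c), the foreign pair of $v$ is big.
So $f+f_0\le1$, and $h\le f_0<e$. If $g=h$, then the own pair of $z$ is big by
(\ref{kz}). Since $b>x$, we have $e(z)>e$ by (\ref{ez}), and also
$e(z)>1-x-f_0+b>1-e$. Thus $e(z)>1/2$, a contradiction.

Suppose that $u$ is closed. Then $x^*\le1-f<e$. The derived pair $(M,M')$ of $u$
is red, with excess at least $f-x^*+a$ and with $|M|\ge2f+2a$. The derived pair
of $z$ is blue and disjoint from it, with excess at least $e-x+b$ and kernel of
size at least $2e+2b$. Corollary \ref{cor}(c) and (\ref{sum}) give
$a+b<x+x^*<k$. By (\ref{ab}), $a+b\ge k^*$, and hence
$$h\le f_0-b\le a-x^*<e.$$
If $g=h$, then $G\subseteq D$, and the own pair of $z$ is big, so
$k(z)\ge2e(z)$. As $M'\subseteq D\setminus K^*$, we have
$$|M'\setminus G|\le f_0-b-g\le a-x^*-g.$$
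Thus $(M\cap G,M'\cap G)$ is a red pair in $F(z)$ with excess at least $f+g$ and
kernel of size at least $2(f+g)$. Since $f+g>x+g>1-e(z)$, this pair and the own
pair of $z$ contradict Corollary \ref{cor}(c).

\medskip
\noindent{\em Step 2: the two pairs of $z$.} By Step 1 and Lemma \ref{step}(b),
$z$ is double. Let $(I,P)$ be its own pair and $(I',P')$ its foreign pair. Write
$x_z,e_z,f_z$ for $x(z),e(z),f(z)$. Let the large component of $F(z)$ have size
$2+c$ and a barrier of size $x'$. Then
$$g\le c\le f_z,\qquad i=x_z+e_z>1-g,\qquad i'=x'+c>2g-e.$$
Apply Corollary \ref{cor} to these pairs. Here $\beta\le1-f_z<e_z$, and
$\alpha<g$ by (\ref{small}).

Suppose that $\alpha$ is attained at an open vertex. Then
$i\ge\alpha+2e_z$. Our assumption forces $e_z\le1/2$, so $f_z>1/2$. As
$i>\alpha+\beta$, we get $\beta\ge i'-\alpha>x'$. The maximum $\beta$ is attained
at a closed vertex. Its derived pair has kernel of size at least $2f_z>1$ and
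excess $f_z-x'+\beta>1/2$, a contradiction.

So $\alpha$ is attained at a closed vertex. Its derived pair $\Pi$ has excess
$e_z-x_z+\alpha$ and kernel of size at least $2e_z+2\alpha$. By (\ref{small}),
$\alpha<g-e<i'/2$, and therefore $\beta>i/2$.

Suppose that $\beta$ is attained at a closed vertex. The kernel of its derived
pair has size more than $2f_z+i>1+f_z+x_z$. So that pair is big, its excess is
more than $f_z+x_z$, and its kernel has size at least $2(f_z+x_z)$. Together with
$\Pi$ it contradicts Corollary \ref{cor}(c), applied with the numbers $f_z+x_z$
and $e_z-x_z$.

Finally, suppose that $\beta$ is attained at an open vertex. Then
$$i'\ge f_z+c+\beta>\alpha+\beta,$$
so $\alpha+\beta\ge i$. It follows that $\alpha>x_z$ and $i'>f_z+i>1$. Thus the
foreign pair is big, and $f_z+c\le1$. This gives $g<e_z$ and $g\le1/2$. The
kernel of $\Pi$ has size more than $2i>1$, so $\Pi$ has excess at most $1/2$ and
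kernel of size at most $3/2$. Consequently $e_z<1/2$ and $i<3/4$. Now
$$i'\ge f_z+g+\beta>{1\over2}+(1-i)+{i\over2}>{3i\over2},$$
and so $\alpha\ge i'(i-\beta)/i>3x_z/2$. The excess of $\Pi$ is then more than
$$e_z+{x_z\over2}={e_z+i\over2}>{g+(1-g)\over2}={1\over2}.$$
This contradiction proves the claim. \qed

\medskip
Fix a big Berge pair $(I,P)$ whose excess $\theta$ is maximum among the big
Berge pairs of both colors. We may assume that it is blue. Put $\eta=1-\theta$.
By Claim \ref{strong},
\begin{equation}\label{par}
0\le s\le\eta<{1\over2},\qquad i=s+2\theta,\qquad p-i=2\eta-2s.
\end{equation}
All vertices of $I$ are open and heavy. Choose $v\in I$ with $x(v)$ minimum, and
use the notation of Lemma \ref{step} for this $v$. Then $P\cap F(v)=\emptyset$,
and all loads in $I$ are at most $s-x$.

\begin{claim}\label{few}
If $y$ is red and $e(y)>\theta$, then the blue vertices $w\in N(y)$ with
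$x(w)\le1/2$ form a set of size less than $1$.
\end{claim}

\pf The own pair of $y$ is not big, so its slack $k(y)-2e(y)$ is negative. Hence
every $w\in K(y)$ is closed and has $x(w)\ge k(y)>1/2$. The kernel of the
derived pair of such a $w$ is a set of red vertices in $N(y)\setminus K(y)$, of
size at least $2e(y)>1$. The claim follows from $|N(y)\setminus K(y)|\le2$. \qed

\medskip
The vertex $z$ is joined in red to $I\setminus X(v)$. This set has size at least
$2\theta>1$, and its vertices $w$ have $x(w)\le s<1/2$. By Claim \ref{few} and
Lemma \ref{step}(a),
\begin{equation}\label{g}
e(z)\le\theta,\qquad g>\eta-x\ge s-x\ge0.
\end{equation}

\begin{claim}\label{nored}
There is no red pair $(I',P')$ in $F(v)$ with $\eps'\ge g$ and $i'>2(s-x)$.
\end{claim}

\pf Such a pair has strength $g$, so Lemma \ref{cross}(ii) and Corollary
\ref{cor} apply to it and $(I,P)$. We have $\alpha\le s-x<i'/2$, and $\beta$ is
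attained at a closed vertex. By the choice of $\theta$, the kernel of its derived
pair has size at most $1+\theta$. So $2g+2\beta\le1+\theta$, and
$$\beta<{1+\theta\over2}-\eta+x=\theta-{\eta\over2}+x\le\theta+{s\over2}
={i\over2}.$$
This contradicts Corollary \ref{cor}(a). \qed

\begin{claim}\label{count}
If $v$ is double and $k^*>1$, then $k^*<1+\min(p-i,\eta)$.
\end{claim}

\pf All vertices of $K^*$ are open and heavy. The slack $s^*$ of $(K^*,P^*)$
satisfies $s^*\le1-f<e$. For $w\in K^*$ put
$$\tau(w)=s^*-|N(w)\cap K(v)|.$$
Lemmas \ref{dich}(a) and \ref{cross} give $0\le x(w)\le\tau(w)$. Write $\int_A$
for ${1\over\nu}\sum_{w\in A}$. By (\ref{ez}) and (\ref{g}), $k+b\le\theta+2x$.
Since $x\le1-\theta$,
$$\int_{K^*}\tau\le k^*s^*-k(k^*-b)<kb-x
\le\Big({\theta\over2}+x\Big)^2-x\le{\theta^2\over4}.$$
So the set $L=\{w\in K^*:\tau(w)<\theta/2\}$ satisfies
\begin{equation}\label{L}
|L|\ge\int_L\Big(1-{2\tau\over\theta}\Big)>k^*-{\theta\over2}>1-{\theta\over2}.
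\end{equation}

Let $w\in L$ and $y\in K(w)$. We show that $y$ has at most $\theta+2\tau(w)$ red
neighbors in $I$. It is joined in red to
$\big(P^*\cup(N(w)\cap K(v))\big)\setminus X(w)$. This set avoids $P$ and has size
at least $2-2\tau(w)$, which proves the bound if $e(y)\le\theta$. If
$e(y)>\theta$, Claim \ref{few} gives $|N(y)\cap(I\cup L)|<1$. As
$L\setminus X(w)\subseteq N(y)$, (\ref{L}) then gives
$|N(y)\cap I|<\theta/2+\tau(w)$.

Hence $y$ has at least
$$\omega(w)=s+\theta-2\tau(w)>s$$
blue neighbors in $I$. It follows that $y\notin K(w')$ for every $w'\in I$, since
otherwise these neighbors would all lie in $X(w')$. So if $y\notin P$, each blue
edge from $y$ to $I$ is counted in the load of its end in $I$.

Now select $w_1,\dots,w_t$ greedily: $w_j$ is a vertex of
$L\setminus(X(w_1)\cup\dots\cup X(w_{j-1}))$ with $\tau$ minimum. A heavy vertex
belongs to its own barrier, so the process ends with $L$ covered by the sets
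$X(w_j)$. For $j<l$, the vertex $w_l$ lies in $N(w_j)\setminus X(w_j)$, so it is
joined in red to $K(w_j)$. It is joined in blue to $K(w_l)$. Thus the kernels
$K(w_j)$ are pairwise disjoint.

The vertices of $L$ first covered in step $j$ form a set of size at most
$x(w_j)<k(w_j)$, and $\omega\le\omega(w_j)$ on this set. As
$\omega\ge(s+\theta)(1-2\tau/\theta)$, (\ref{L}) gives
$$\sum_jk(w_j)\omega(w_j)\ge\int_L\omega>(s+\theta)\Big(k^*-{\theta\over2}\Big).$$
On the other hand, the kernel vertices outside $P$ contribute at most
$\int_I\ell\le si$ to this sum. Those in $P$ are red, so they lie in
$P\setminus I$ and contribute at most $(s+\theta)(p-i)$. Therefore
$$k^*<{\theta\over2}+(p-i)+{si\over s+\theta}.$$
Since $s+\theta\le1$, we have
$${si\over s+\theta}=s+\theta-{\theta^2\over s+\theta}\le1-\theta^2
<1-{\theta\over2},$$
so $k^*<1+p-i$. Also $si/(s+\theta)\le2s$, so (\ref{par}) gives
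$k^*<\theta/2+2\eta<1+\eta$. \qed

\medskip
We can now reach the final contradiction. Suppose first that $h>0$ and $u$ is
closed. Then $x^*<e\le k$ and $x^*<k^*$, so $a+b>x^*$ by (\ref{ab}). The derived
pair of $u$ is a red pair in $F(v)$. Its excess is at least
$f-x^*+a>f-b\ge g$, and its kernel has size at least $2f\ge2g>2(s-x)$. This
contradicts Claim \ref{nored}.

So either $h=0$, or $u$ is open. In the second case with $h>0$, Lemma
\ref{step}(c) and Claim \ref{count} give $x+h<\min(p-i,\eta)$. Using (\ref{g}),
in both cases we get
$$h\le p-i\qquad\mbox{and}\qquad h<g.$$
By Lemma \ref{step}(b), $F(v)$ contains a red pair with excess at least $g$
whose kernel has size at least
$$2g-h>2(\eta-x)-(p-i)=2(s-x).$$
This again contradicts Claim \ref{nored}. Theorem \ref{loop} is proved, and with
it Theorem \ref{main}. \qed

\end{document}
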